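\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\title{On the Hausdorff dimension of free groups\\ defined by binary automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We show that the free group defined by the Aleshin automaton has positive
Hausdorff dimension, and that free groups defined by automata over a
two-letter alphabet can have dimension arbitrarily close to $1$.
\end{abstract}

\section{Introduction}\label{intro}

The finite words over the alphabet $X=\{0,1\}$ are the vertices of a rooted
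binary tree $X^*$. Given a group $G$ of automorphisms of this tree, let $G_n$
be the subgroup fixing all words of length $n$. The full automorphism group
induces $2^{2^n-1}$ permutations of these words. The number
$$
\dim G=\liminf_{n\to\infty}\frac{\log_2|G/G_n|}{2^n-1}
$$
is called the Hausdorff dimension of $G$. By a theorem of Barnea and Shalev
\cite{BS}, it is the usual Hausdorff dimension of the closure of $G$ in a
natural metric.

Abért and Virág \cite{AV} proved that three random automorphisms almost surely
generate a free group of dimension $1$. The standard explicit groups of
positive dimension look very different. They are branch or weakly branch
groups, and their size comes from commuting elements with disjoint supports.
For instance, the first Grigorchuk group has dimension $5/8$ \cite{G}.
\v{S}uni\'c \cite{Su} found groups of this kind that are defined by finite
automata and have dimension arbitrarily close to $1$. Siegenthaler \cite{Si}
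then gave explicit finitely generated groups of dimension $1$. The closure of
a weakly branch group contains many free subgroups \cite{Ab}, but again these
are obtained by a random choice.

Free groups can also be defined by finite automata. The first examples, due to
Glasner and Mozes \cite{GM}, are arithmetic and use larger alphabets. Over $X$,
M.~Vorobets and Y.~Vorobets \cite{VV1} proved that the $3$-state automaton of
Aleshin \cite{Al} defines a free group of rank $3$. In \cite{VV2} they included
it in a series $A^{(n)}$, $n\ge1$, defining free groups of rank $2n+1$. They
also studied a companion series $B^{(n)}$, which defines free products of
groups of order $2$ and begins with the Bellaterra automaton. Even ranks were
obtained in \cite{SVV}.

Kharlampovich and Vdovina \cite{KV1} have recently conjugated the Bellaterra
group to a group of fractional linear transformations of the $2$-adic integers.
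Its closure is therefore $2$-adic analytic, and its dimension is $0$. The
Aleshin automaton differs from the Bellaterra automaton only in that all output
letters are complemented, and the Schreier graphs of both are expanders
\cite{KV1,KV2}.

The problem treated here is whether a free group defined by an automaton over
$X$ can have positive dimension and, if so, how large the dimension can be. As
far as we know, no example was available. For large alphabets, free groups with
large closures come from the lattices of Burger and Mozes \cite{BM1,BM2}. Their
closures are found using nonabelian simple groups of permutations of the
letters, which do not exist in the binary case. Our first result is that the
oldest example already has positive dimension.

\begin{theorem}\label{main1}
The free group defined by $A^{(n)}$ has positive Hausdorff dimension for every
$n\ge1$. In particular, this holds for the Aleshin automaton $A^{(1)}$. The
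group defined by $B^{(n)}$ has positive Hausdorff dimension for every $n\ge2$.
\end{theorem}

So the Bellaterra group is the only group of dimension $0$ in the two series.
Our proof does not give the values of these dimensions. It rests on a
differentiability property of groups of dimension $0$ that contain an odometer,
that is, an element transitive on every level of the tree. The same property
yields a general alternative.

\begin{theorem}\label{main2}
Suppose that the group $G$ defined by a reversible automaton over $X$ contains
an odometer. Then either the closure of $G$ is $2$-adic analytic or $\dim G>0$,
but not both.
\end{theorem}

The second part of the problem has the following answer.

\begin{theorem}\label{main3}
For every $\delta<1$ there is a bireversible automaton over $X$ whose states
freely generate a free group of Hausdorff dimension greater than $\delta$.
There is also a bireversible automaton whose states freely generate a group
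with the same closure as the first Grigorchuk group.
\end{theorem}

The first assertion is optimal, since no group defined by a finite automaton
over $X$ has dimension $1$ (Lemma \ref{dim}). To prove freeness we use the
method of \cite{VV1}: the dual automaton is shown to act transitively on
reduced words with a given pattern of exponents. Transitivity is obtained from
the simplicity of alternating groups, by an argument similar to that of
\cite[Section 3.3]{BM1}.

Section \ref{auto} fixes notation and collects elementary facts. In Section
\ref{odo} we study groups containing an odometer and prove Theorem \ref{main2}.
Theorem \ref{main1} is deduced in Section \ref{series}. The automata for
Theorem \ref{main3} are constructed in Section \ref{constr}, and their groups
are shown to be free in Section \ref{paths}.

\section{Automata and dimension}\label{auto}

Let $X^n$ be the set of words of length $n$, also called the $n$th {\em level}.
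We write $\oplus$ for addition modulo $2$. The group $\Aut(X^*)$ is a pro-$2$
group, in which the level stabilizers form a base of neighborhoods of $1$.

The {\em section\/} of $g\in\Aut(X^*)$ at a word $v$ is the automorphism $g|_v$
given by $g(vw)=g(v)\,g|_v(w)$. We have $(gh)|_v=g|_{h(v)}h|_v$. The {\em
activity\/} $\eps(g)\in\{0,1\}$ is given by $g(x)=x\oplus\eps(g)$ for $x\in X$,
and $g$ is {\em active\/} if $\eps(g)=1$. A subgroup of $\Aut(X^*)$ is {\em
self-similar\/} if it contains all sections of its elements. The closure of a
self-similar group is self-similar and has the same dimension.

All automata in this paper are finite, invertible, and have alphabet $X$. Thus
an {\em automaton\/} $A$ consists of a finite set $Q$ of states, a transition
function $\phi:Q\times X\to Q$, and a function $\eps:Q\to\{0,1\}$. The states
define automorphisms $A_q$ by the rule
$$
A_q(xw)=(x\oplus\eps(q))\,A_{\phi(q,x)}(w),\qquad x\in X,\ w\in X^*.
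$$
The group $G(A)$ generated by all $A_q$ is self-similar. It is the group {\em
defined\/} by $A$. The automaton is {\em reversible\/} if $q\mapsto\phi(q,x)$
is a permutation of $Q$ for each $x\in X$. It is {\em bireversible\/} if, in
addition, $q\mapsto\phi(q,x\oplus\eps(q))$ is a permutation for each $x\in X$.

For $n\ge0$ let $\nu_n(g)$ be the sum modulo $2$ of $\eps(g|_v)$ over
$v\in X^n$. Each $\nu_n$ is a homomorphism. The next lemma is well known; see,
for example, \cite{MP}.

\begin{lemma}\label{parity}
An automorphism $g$ is an odometer if and only if $\nu_n(g)=1$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Suppose $g$ is transitive on $X^n$. The section of $g^{2^n}$ at a word of
length $n$ is the product of all $g|_v$, $v\in X^n$, in some order. So its
activity is $\nu_n(g)$. This section is active exactly when $g$ is transitive
on $X^{n+1}$.
\end{proof}

For a subgroup $K$ of $\Aut(X^*)$ put $d_n(K)=\log_2|K_n/K_{n+1}|$. Then
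$d_n(K)\le2^n$.

\begin{lemma}\label{dim}
If $K$ is self-similar, then the sequence $d_n(K)/2^n$ is nonincreasing and
converges to $\dim K$. If $K$ is also finitely generated, then $\dim K<1$.
\end{lemma}

\begin{proof}
The map $g\mapsto(g|_0,g|_1)$ embeds $K_{n+1}/K_{n+2}$ into $(K_n/K_{n+1})^2$.
Hence $d_{n+1}\le2d_n$. The first assertion follows because
$\log_2|K/K_n|=d_0+\dots+d_{n-1}$.

If $\dim K=1$, then $d_n=2^n$ for all $n$, so $K$ is dense in $\Aut(X^*)$. In
that case $(\nu_0,\dots,\nu_{n-1})$ maps $K$ onto $(\Z/2\Z)^n$ for every $n$,
and $K$ is not finitely generated.
\end{proof}

\begin{lemma}\label{index}
Let $A$ be a reversible automaton and $K$ the closure of $G(A)$. Then the
subgroup $L=\{g|_0:g\in K_1\}$ has index at most $2$ in $K$.
\end{lemma}

\begin{proof}
The products $A_{q_n}\cdots A_{q_1}$ are dense in $K$, since a subsemigroup of
a finite group is a subgroup. Given such a product, put $x_1=0$ and choose
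successively $p_i\in Q$ with $\phi(p_i,x_i)=q_i$, setting
$x_{i+1}=x_i\oplus\eps(p_i)$. Then the product is the section of
$A_{p_n}\cdots A_{p_1}$ at $0$. By compactness, the map $g\mapsto g|_0$ sends
$K$ onto $K$. It sends each left coset of $K_1$ into a left coset of $L$.
\end{proof}

\section{Odometers}\label{odo}

Throughout this section $K$ is a closed self-similar subgroup of $\Aut(X^*)$
containing an odometer $\tau$.

\begin{lemma}\label{odo1}
Suppose $d_n(K)\le2^j$, where $0\le j\le n$. Then for every $g\in K_n$ the
activity $\eps(g|_v)$, $v\in X^n$, depends only on the first $j$ letters of
$v$.
\end{lemma}

\begin{proof}
The functions $v\mapsto\eps(g|_v)$, $g\in K_n$, form a vector space $V$ of
dimension $d_n(K)$ over the field with two elements. Conjugation by $\tau$
shows that $V$ is invariant under the operator $Tf=f\circ\tau$. The operator
$T-1$ is nilpotent, as $(T-1)^{2^n}=T^{2^n}-1=0$. Since $V$ has dimension at
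most $2^j$, we get $T^{2^j}-1=(T-1)^{2^j}=0$ on $V$. Finally, each orbit of
$\tau^{2^j}$ on $X^n$ consists of all words with a given prefix of length $j$.
\end{proof}

\begin{lemma}\label{odo2}
Suppose $\dim K=0$. For all integers $j,c\ge0$ there is $N\ge c$ with the
following property. If $n\ge N$, $h\in K_n$ and $v\in X^{n-c}$, then $h$ agrees
with a power of $\tau^{2^n}$ on the set $vX^{c+j}$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all $c$ at once. For $j=0$ take $N=c$.

Assume the lemma for $j$ and fix $c$. By Lemma \ref{dim}, there is $c'\ge c$
such that $d_{c'+j}(K)\le2^{c'-c}$. We claim that a number $N$ that works for
$(j,c')$ also works for $(j+1,c)$.

Let $n\ge N$, $h\in K_n$ and $v\in X^{n-c}$. Let $u$ be the prefix of $v$ of
length $n-c'$. For some integer $a$ the element $h'=\tau^{-2^na}h$ fixes
$uX^{c'+j}$ pointwise. Since $K$ is self-similar, $h'|_u\in K_{c'+j}$. By Lemma
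\ref{odo1}, the activity $\eps(h'|_{uw})$, $w\in X^{c'+j}$, depends only on the
first $c'-c$ letters of $w$. Thus the sections of $h'$ at the words of
$vX^{c+j}$ are either all active or all inactive. The element $\tau^{2^{n+j}}$
fixes every word of length $n+j$ and moves every word of length $n+j+1$. Hence
$h'$ agrees on $vX^{c+j+1}$ with $\tau^{2^{n+j}}$ or with $1$. The claim
follows.
\end{proof}

We identify $X^n$ with $\Z/2^n\Z$ by assigning the residue of $t$ to the word
$\tau^t(0^n)$. In the limit, infinite words are identified with the ring $\Z_2$
of $2$-adic integers. Automorphisms of the tree become isometries of $\Z_2$,
and $\tau$ becomes the map $t\mapsto t+1$.

\begin{proposition}\label{diff}
Suppose $\dim K=0$. Then every $g\in K$ is differentiable on $\Z_2$, with
derivative $g':\Z_2\to\Z_2^\times$. Moreover, for every $j\ge1$ there is $m(j)$
such that
\begin{equation}\label{quot}
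\frac{g(u)-g(t)}{u-t}\equiv g'(t)\pmod{2^j}
\end{equation}
whenever $g\in K$, $u\ne t$ and $u\equiv t\pmod{2^{m(j)}}$.
\end{proposition}

\begin{proof}
Let $m(j)$ be the number provided by Lemma \ref{odo2} for the pair $(j+1,0)$.
Given $g\in K$, put
$$
g_n(t)=2^{-n}\bigl(g(t+2^n)-g(t)\bigr)\in\Z_2^\times.
$$
Let $n\ge m(j)$. The element $h=g\tau^{2^n}g^{-1}$ lies in $K_n$. By the lemma,
the residue of $h(u)-u$ modulo $2^{n+j+1}$ depends only on $u$ modulo $2^n$.
For $u=g(t)$ we have $h(u)-u=2^ng_n(t)$. Hence $g_n(t)$ modulo $2^{j+1}$
depends only on $t$ modulo $2^n$. Consequently,
$$
g_{n+1}(t)=\frac{g_n(t)+g_n(t+2^n)}{2}\equiv g_n(t)\pmod{2^j}.
$$
As $j$ is arbitrary, $g_n(t)$ converges to a limit $g'(t)\in\Z_2^\times$, and
$g'(t)\equiv g_n(t)\pmod{2^j}$ for all $n\ge m(j)$.

Now let $u=t+2^nk$, where $n\ge m(j)$ and $k$ is a positive odd integer. Then
$$
\frac{g(u)-g(t)}{u-t}=\frac1k\sum_{i=0}^{k-1}g_n(t+2^ni)\equiv g'(t)\pmod{2^j}.
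$$
By continuity, the congruence \eqref{quot} holds for every $k\in\Z_2^\times$.
\end{proof}

For a nonempty word $v$ let
$$
C_v=\{g\in K: g(v)=v,\ g|_v=g\}.
$$
This is a subgroup of $K$.

\begin{corollary}\label{loops}
If $C_v$ is nonabelian for some nonempty word $v$, then $\dim K>0$.
\end{corollary}

\begin{proof}
Suppose $\dim K=0$, and let $k$ be the length of $v$. The group $C_v$ fixes the
point $t\in\Z_2$ corresponding to $vvv\dots$. So $g\mapsto g'(t)$ is a
homomorphism of $C_v$ to the abelian group $\Z_2^\times$. Let $g$ be in its
kernel. If $kn\ge m(j)$, then \eqref{quot} gives $g(u)\equiv u\pmod{2^{kn+j}}$
for all $u\equiv t\pmod{2^{kn}}$. This means that $g=g|_{v^n}$ lies in $K_j$.
Since $j$ is arbitrary, $g=1$. Thus $C_v$ is abelian.
\end{proof}

For Theorem \ref{main2} we need two known results. The first is due to
Gl\"ockner and Willis \cite[Theorem B]{GW}. Suppose a totally disconnected
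locally compact group has an automorphism $\alpha$ such that $\alpha^n(g)\to1$
for every $g$. Then it is the direct product of a torsion group and finitely
many $p$-adic Lie groups, for various primes $p$. The second is that a pro-$p$
group is $p$-adic analytic if and only if it has finite rank, if and only if it
is a product of finitely many procyclic subgroups
\cite[Theorem 3.17 and Chapter 8]{DDMS}.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $K$ be the closure of $G$. If $K$ has finite rank, then the numbers
$d_n(K)$ are bounded, and so $\dim K=0$. Conversely, assume that $\dim K=0$.

First we show that $K_{m+2}$ is torsion-free, where $m=m(2)$. For
$g\in K_{m+2}$, the congruence \eqref{quot} with $u=t+2^m$ gives
$g'(t)\equiv1\pmod4$ for all $t$. If $g$ had order $2$, it would exchange two
distinct points that are congruent modulo $2^m$. The quotient in \eqref{quot}
would then equal $-1$, which is impossible. A pro-$2$ group without elements of
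order $2$ is torsion-free.

Let $S$ be the stabilizer in $K$ of the point $0=000\dots$, and let $\rho$ be
the continuous endomorphism $g\mapsto g|_0$ of $S$. Its image is $S\cap L$,
which has finite index in $S$ by Lemma \ref{index}. By \eqref{quot}, the
homomorphism $S\to\Z_2^\times$, $g\mapsto g'(0)$, is continuous, and its kernel
$U$ satisfies $\rho^n(U)\subset K_j$ for $n\ge m(j)$. Conversely, if $g\in S$
and $\rho^n(g)\to1$, then $2^{-n}g(2^n)\to1$, so $g\in U$. It follows that
$\rho^{-1}(U)=U$. Hence $\rho(U)=\rho(S)\cap U$ has finite index in $U$.

Thus the groups $U^{(n)}=\rho^n(U)$ form a descending sequence of open
subgroups of $U$ with trivial intersection. They are torsion-free for large
$n$. We have
$$
[U^{(n+1)}:U^{(n+2)}]=[U^{(n)}:U^{(n+1)}(U^{(n)}\cap\ker\rho)]
\le[U^{(n)}:U^{(n+1)}].
$$
These indices are eventually constant. From that point on
$U^{(n)}\cap\ker\rho\subset U^{(n+1)}$, and so $U^{(n)}\cap\ker\rho$ lies in
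all later terms of the sequence and is trivial.

Fix $n$ such that $W=U^{(n)}$ is torsion-free and $\rho$ is injective on $W$.
The direct limit of the open embeddings $W\to W\to\cdots$ given by $\rho$ is a
torsion-free, totally disconnected, locally compact group containing $W$ as an
open subgroup. The map $\rho$ extends to an automorphism of this group whose
iterates converge to $1$ pointwise. By \cite{GW}, the direct limit is a product
of $p$-adic Lie groups. Since $W$ is a pro-$2$ group, the factors with $p\ne2$
are discrete. Therefore $W$ has finite rank, and so do $U$ and $S$. Finally,
$K=\overline{\langle\tau\rangle}\,S$. Hence $K$ is a product of finitely many
procyclic subgroups.
\end{proof}

\section{Automata of Aleshin and Bellaterra type}\label{series}

Fix $n\ge1$ and put $k=2n$. The automata $A^{(n)}$ and $B^{(n)}$ have the same
states $b,a_1,\dots,a_k$ and the same transition function:
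\begin{gather*}
\phi(b,0)=\phi(a_1,1)=b,\qquad \phi(b,1)=\phi(a_1,0)=a_k,\\
\phi(a_j,0)=\phi(a_j,1)=a_{j-1}\quad(2\le j\le k).
\end{gather*}
The active states of $A^{(n)}$ are $b$ and $a_1$. The active states of
$B^{(n)}$ are $a_2,\dots,a_k$. In this section we use the same letter for a
state and for the automorphism it defines. By \cite{VV1,VV2}, the states of
$A^{(n)}$ form a basis of a free group, while the states of $B^{(n)}$ are
involutions generating the free product of $k+1$ groups of order $2$.

\begin{lemma}\label{ser1}
The element $b$ of $G(A^{(n)})$ and the element $ba_k$ of $G(B^{(n)})$ are
odometers.
\end{lemma}

\begin{proof}
In both automata the two sections of $a_k$ coincide, so $\nu_i(a_k)=0$ for
$i\ge1$. Also, $\nu_{i+1}(b)=\nu_i(b)\oplus\nu_i(a_k)$ for $i\ge0$. In
$A^{(n)}$ we have $\nu_0(b)=1$ and $\nu_0(a_k)=0$, whence $\nu_i(b)=1$ for all
$i$. In $B^{(n)}$ we have $\nu_0(b)=0$ and $\nu_0(a_k)=1$, whence
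$\nu_i(ba_k)=1$ for all $i$. Now apply Lemma \ref{parity}.
\end{proof}

\begin{lemma}\label{ser2}
Let $y\in X^k$ be a word whose $j$th letter is $0$. Then $a_j|_y=a_j$ in both
automata. In $A^{(n)}$, the state $a_j$ changes only the $j$th letter of $y$.
In $B^{(n)}$, it changes all letters of $y$ except the $j$th.
\end{lemma}

\begin{proof}
Starting from $a_j$, the automaton reads the first $j-1$ letters in the states
$a_j,\dots,a_2$. It reads the $j$th letter in the state $a_1$ and passes to
$a_k$. The remaining letters are read in the states $a_k,\dots,a_{j+1}$, after
which the state is $a_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{ser1} and Corollary \ref{loops}, it is enough to find two
noncommuting elements of some group $C_v$.

For $A^{(n)}$ take $v=0^k$. By Lemma \ref{ser2}, the product of
$a_1,\dots,a_k$ in any order maps $0^k$ to $1^k$ and equals its own section at
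$0^k$. The element $b$ has the same two properties. Hence $C_v$ contains
$$
f=b^{-1}wa_2a_1\quad\text{and}\quad g=b^{-1}wa_1a_2,
$$
where $w=a_k\cdots a_3$ (and $w=1$ if $k=2$). The words $fg$ and $gf$ are
reduced and distinct.

For $B^{(n)}$ with $n\ge2$, let $e_i\in X^k$ be the word whose only letter $1$
is in position $i$. If $i\ne j$, then $a_j(e_i)$ has the letter $0$ exactly in
positions $i$ and $j$. By Lemma \ref{ser2}, the element $a_ia_j$ maps $e_i$ to
$e_j$ and equals its own section at $e_i$. Going around the cycles
$e_1,e_2,e_3$ and $e_1,e_2,e_4$, we see that $C_{e_1}$ contains
$$
f=(a_3a_1)(a_2a_3)(a_1a_2)\quad\text{and}\quad g=(a_4a_1)(a_2a_4)(a_1a_2).
$$
Again $fg$ and $gf$ are distinct reduced words, this time in the free product.
\end{proof}

\section{Automata with a prescribed closure}\label{constr}

A closed self-similar group $K$ is {\em finitely constrained\/} if there is $m$
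with the following property: an automorphism belongs to $K$ whenever each of
its sections agrees on $X^m$ with an element of $K$. Any larger $m$ has this
property as well.

For the rest of the paper, $H$ is a finitely generated self-similar group with
closure $K$, and we assume that
\begin{itemize}
\item[(H1)] $H$ contains an active element and $\{h|_0:h\in H_1\}=H$;
\item[(H2)] every element of $H$ has a trivial section;
\item[(H3)] $K$ is finitely constrained.
\end{itemize}
We construct an automaton $A$ such that $G(A)$ is dense in $K$.

The Frattini subgroup of a topologically finitely generated pro-$2$ group is
open. So we can fix $m\ge2$ that works in (H3) and is such that $K_m$ lies in
the Frattini subgroup of $K$. Let $P=K/K_m$ and $P'=K/K_{m-1}$. These are also
the groups induced by $H$ on $X^m$ and $X^{m-1}$. Let $r:P\to P'$ be the
natural projection, and let $r_0,r_1:P\to P'$ be the maps induced by taking
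sections at $0$ and $1$. The activity of $p\in P$ is well defined and is
determined by $r(p)$.

\begin{lemma}\label{con1}
Each of the maps $r_0,r_1$ takes every value exactly $|P|/(2|P'|)$ times on the
active elements of $P$, and equally often on the inactive elements.
\end{lemma}

\begin{proof}
Fix an active $a\in P$. The inactive elements form a subgroup of index $2$, on
which $r_0$ and $r_1$ are homomorphisms. The first of them is onto by (H1). So
is the second, because $r_1(apa^{-1})=r_0(a)r_0(p)r_0(a)^{-1}$ for inactive
$p$. For the active coset use the equality $r_x(ap)=r_x(a)r_x(p)$.
\end{proof}

Our states will be labeled by elements of $P$. When $\eps$, $r$, $r_0$ or $r_1$
is applied to a state, it is applied to the label. We begin with the set
$Q_0=P\times\{1,2\}$, labeled by the first coordinate.

\begin{lemma}\label{con2}
There are permutations $s$ and $\mu$ of $Q_0$ such that
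\begin{equation}\label{compat}
\eps(sq)=\eps(q),\qquad r_0(sq)=r_1(q),\qquad r(\mu q)=r_0(q)
\end{equation}
for all states $q$, the restriction of $s$ to the active states is odd, and the
group $\langle s,\mu\rangle$ is transitive.
\end{lemma}

\begin{proof}
By Lemma \ref{con1}, there is $s$ satisfying the first two conditions in
\eqref{compat}. They still hold if $s$ is multiplied by the transposition of
two active states with the same label. So we may assume that $s$ is odd on the
active states.

By the same lemma, the fibers of $r$ and $r_0$ all have the same size. Hence
there is $\mu$ satisfying the third condition. Choose one with the least number
of cycles. Then any two states $q,q'$ with $r(q)=r(q')$ lie in one cycle of
$\mu$. Otherwise $(q\ q')\mu$ would satisfy the same condition and have fewer
cycles.

For $h\in H$ let $O(h)$ be the orbit of $\langle s,\mu\rangle$ containing the
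states $q$ for which $r(q)$ is the image of $h$ in $P'$. Every orbit has this
form. If $q$ is labeled by the image of $h$ in $P$, then $r(\mu s^xq)=r_x(q)$
is the image of $h|_x$. Thus $O(h)=O(h|_x)$ for $x\in X$. By (H2), $O(h)=O(1)$
for every $h\in H$.
\end{proof}

Now choose a prime $\ell>|Q_0|+1$; note that $\ell\ge7$. Let $Q$ be obtained
from $Q_0$ by adding new states $z_1,\dots,z_{\ell+3}$, all labeled by $1$.
Extend $s$ to the new states as the cycle
$$
\zeta=(z_1\ z_2\ \dots\ z_\ell).
$$
Choose a state $o\in Q_0$ labeled by $1$, and modify $\mu$ by inserting
$z_1,\dots,z_{\ell+3}$, in this order, into the cycle of $o$ immediately after
$o$. We keep the names $s$ and $\mu$ for the resulting permutations of $Q$.
They still have all the properties listed in Lemma \ref{con2}.

Let $A$ be the automaton with the set of states $Q$, the activity function
$\eps$, and the transition function
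$$
\phi(q,x)=\mu s^xq,\qquad x\in\{0,1\}.
$$

\begin{proposition}\label{dense}
The automaton $A$ is bireversible, and $G(A)$ is a dense subgroup of $K$.
\end{proposition}

\begin{proof}
The maps $q\mapsto\mu s^xq$ are permutations. So are the maps
$q\mapsto\mu s^{x\oplus\eps(q)}q$, since $s$ preserves activity.

By \eqref{compat}, $r(\phi(q,x))=r_x(q)$. It follows by induction on $n\le m$
that each $A_q$ acts on $X^n$ in the same way as the label of $q$. Every
section of $A_q$ is defined by a state, so $A_q\in K$ by (H3). Every element of
$P$ is a label, and hence $G(A)K_m=K$. As $K_m$ lies in the Frattini subgroup,
$G(A)$ is dense in $K$.
\end{proof}

\section{Paths and stabilizers}\label{paths}

It remains to prove that the states of $A$ generate $G(A)$ freely. Let $F$ be
the free group with basis $Q$, and extend $\eps$ to a homomorphism
$F\to\Z/2\Z$. For a word $\xi=q_1^{e_1}\cdots q_n^{e_n}$, where $e_i=\pm1$, put
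$A_\xi=A_{q_n}^{e_n}\cdots A_{q_1}^{e_1}$. The transformations $D_0,D_1$ of the
dual automaton are defined on such words by
\begin{gather*}
D_x(q)=\mu s^xq,\qquad D_x(q^{-1})=(\mu s^{x\oplus\eps(q)}q)^{-1},\\
D_x(\xi\eta)=D_x(\xi)\,D_{x\oplus\eps(\xi)}(\eta).
\end{gather*}
The rule for sections of a product gives $A_\xi|_x=A_{D_x(\xi)}$.

Each $D_x$ permutes $Q$ and $Q^{-1}$, and hence permutes the words of any given
length. It takes a subword $qq^{-1}$ or $q^{-1}q$ to a subword of the same
form. Therefore it permutes the reduced words of any given length. Let $T$ be
the Cayley tree of $F$, with an edge oriented from $\xi$ to $\xi q$ for all
$\xi\in F$ and $q\in Q$. Then $D_0$ and $D_1$ are automorphisms of $T$ that fix
the vertex $1$ and preserve orientation.

Let $\Delta=\langle D_0,D_1\rangle$, and let $\Gamma$ be the group generated by
$\Delta$ and the left translations $L_\xi$, $\xi\in F$. The identity
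$D_xL_\xi=L_{D_x(\xi)}D_{x\oplus\eps(\xi)}$ shows that every element of
$\Gamma$ has the form $L_\xi D$ with $D\in\Delta$. Thus $\Delta$ is the
stabilizer of $1$ in $\Gamma$.

A {\em path\/} will mean a path in $T$ without backtracking, possibly of length
$0$. Its {\em pattern\/} is the sequence of signs recording whether each edge
is traversed along or against its orientation. Reduced words correspond to
paths starting at $1$, and the pattern is then the sequence of exponents. The
edges that extend a path at its end form two {\em continuation sets}, one for
each sign. Each of them has $|Q|$ or $|Q|-1$ elements. The {\em stabilizer\/}
of a path is its pointwise stabilizer in $\Gamma$.

Freeness will follow from the next statement.

\begin{proposition}\label{trans}
The group $\Gamma$ is transitive on the paths with any given pattern.
\end{proposition}

Its proof uses two lemmas. Put
$\zeta'=\mu\zeta\mu^{-1}=(z_2\ z_3\ \dots\ z_{\ell+1})$. The permutation
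$\zeta^{-1}\zeta'$ is the $3$-cycle $(z_1\ z_\ell\ z_{\ell+1})$. On the other
hand, $\zeta^{-1}\zeta'^{-1}$ takes $z_i$ to $z_{i-2}$ for $3\le i\le\ell+1$,
so it moves more than three states.

\begin{lemma}\label{loc1}
On each of the sets $Q$ and $Q^{-1}$, the group $\Delta$ induces at least the
alternating group. The permutations induced by $D_0$ on these two sets have
opposite signs.
\end{lemma}

\begin{proof}
Write $s=s_0s_1$, where $s_0$ moves only inactive states and $s_1$ only active
ones. On $Q$, the elements $D_0,D_1$ act as $\mu,\mu s$. On $Q^{-1}$,
identified with $Q$, they act as $\mu s_1,\mu s_0$. Since $s_1$ is odd, the
second assertion follows.

In both actions the two images of a state $q$ are $\mu q$ and $\mu sq$, so both
actions are transitive. The element $D_0^{-1}D_1$ acts as $s$ or as
$s_1^{-1}s_0$. As $\ell$ is a prime greater than $|Q_0|$, a suitable power of
it acts as $\zeta$. The conjugate of this power by $D_0$ acts as $\zeta'$.

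The group $\langle\zeta,\zeta'\rangle$ is doubly transitive on
$Z=\{z_1,\dots,z_{\ell+1}\}$ and contains a $3$-cycle. Hence it is $\Alt(Z)$.
Since $|Z|>|Q|/2$, the images of $Z$ under either action meet pairwise. They
cover $Q$ by transitivity. So the corresponding conjugates of $\Alt(Z)$
generate $\Alt(Q)$.
\end{proof}

\begin{lemma}\label{loc2}
For every nonempty pattern there are a path with this pattern and an element of
its stabilizer with the following property. The element moves exactly three
edges of each orientation at the initial vertex, and more than three edges of
each orientation at the terminal vertex.
\end{lemma}

\begin{proof}
For a reduced word $q_1^{e_1}\cdots q_n^{e_n}$, let $x_i\in\{0,1\}$ be the
value of $\eps$ at the vertex from which the $i$th edge of the corresponding
path is oriented. Then $D_x$ replaces each $q_i$ by $\mu s^{x\oplus x_i}q_i$.
Since $s$ preserves activity, $D_0^{-1}D_1$ replaces each $q_i$ by
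$s^{1-2x_i}q_i$ and leaves the numbers $x_i$ unchanged. Choose $N$ with
$s^N=\zeta$, and put
$$
\Theta=(D_0^{-1}D_1)^N,\qquad \Theta'=D_0\Theta D_0^{-1}.
$$
Then $\Theta$ replaces each $q_i$ by $\zeta^{1-2x_i}q_i$.

Define a homomorphism $\eps':F\to\Z/2\Z$ by $\eps'(q)=\eps(\mu^{-1}q)$. We have
$\eps'(D_0(\xi))=\eps(\xi)$, and $\zeta$ commutes with $s$. Therefore $\Theta'$
replaces each $q_i$ by $(\zeta')^{1-2x'_i}q_i$, where $x'_i$ is defined like
$x_i$ with $\eps'$ in place of $\eps$. Both $\eps$ and $\eps'$ vanish on
$z_1,\dots,z_{\ell+3}$.

By Lemma \ref{con1}, there is an active state $q$ with $r_0(q)=1$. Since
$q\ne o$, the state $c=\mu q$ lies in $Q_0$. It satisfies $\eps'(c)=1$, and
$\eps(c)=0$ because $r(c)=1$. Form a word $\omega$ with the given pattern as
follows. Its first letter is $c$ or $c^{-1}$, and each of the other letters is
$z_{\ell+2}$ or $z_{\ell+3}^{-1}$. This word is reduced, $\eps(\omega)=0$, and
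$\eps'(\omega)=1$. Its letters are fixed by $\zeta$ and $\zeta'$, so $\Theta$
and $\Theta'$ fix the path from $1$ to $\omega$.

Identify the edges of either orientation at a vertex with $Q$. At the vertex
$1$, the elements $\Theta$ and $\Theta'$ act as $\zeta$ and $\zeta'$. At the
vertex $\omega$, they act as $\zeta$ and $\zeta'^{-1}$. Hence
$\Theta^{-1}\Theta'$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trans}]
We prove two statements together by induction on $n$:
\begin{itemize}
\item[$(a_n)$] $\Gamma$ is transitive on the paths of length $n$ with a given
pattern;
\item[$(b_n)$] the stabilizer of a path of length $n$ induces at least the
alternating group on each of its continuation sets.
\end{itemize}
The statement $(a_0)$ is clear, and $(b_0)$ follows from Lemma \ref{loc1}.
Together, $(a_n)$ and $(b_n)$ imply $(a_{n+1})$. It remains to derive
$(b_{n+1})$ from them.

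Consider a path consisting of an edge $e$ followed by a path $\gamma$ of length
$n$. Let $Y_1$ be the continuation set of the reverse of $\gamma$ that contains
$e$. Let $Y_2$ be a continuation set of $\gamma$. If $n=0$ and $Y_1=Y_2$, the
corresponding continuation set of $e\gamma$ is $Y_1\setminus\{e\}$, and the
assertion follows from $(b_0)$. In all other cases $Y_1$ and $Y_2$ are
disjoint, and $Y_2$ is a continuation set of $e\gamma$.

In these cases the stabilizer of $\gamma$ induces a subgroup $R$ of
$\Sym(Y_1)\times\Sym(Y_2)$. By $(b_n)$, its projections $R_1$ and $R_2$ contain
the alternating groups. The kernel of $R\to R_1$ is a normal subgroup of $R_2$.
If it is nontrivial, then it contains $\Alt(Y_2)$. Since it fixes $e$, we are
done.

Suppose that the kernel is trivial. Then $R$ is the graph of an epimorphism
$R_1\to R_2$. Proper quotients of $R_1$ have order at most $2$, so this is an
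isomorphism. Hence $|Y_1|=|Y_2|>6$, and the isomorphism is induced by a
bijection $Y_1\to Y_2$. Consequently, every element of the stabilizer of
$\gamma$ has the same cycle type on $Y_1$ and on $Y_2$. By $(a_n)$, the same is
true for the corresponding sets of every path with the pattern of $\gamma$.
This contradicts Lemma \ref{loc1} if $n=0$, and Lemma \ref{loc2} if $n\ge1$.
\end{proof}

\begin{corollary}\label{free}
Let $H$ be a finitely generated self-similar group satisfying
{\rm(H1)--(H3)}. Then there is a bireversible automaton whose states freely
generate a group with the same closure as $H$.
\end{corollary}

\begin{proof}
In view of Proposition \ref{dense}, we only need to show that $A_\xi\ne1$ for
every nonempty reduced word $\xi$. We argue as in \cite{VV1}. If $A_\xi=1$,
then $A_{D_x(\xi)}=A_\xi|_x=1$ for $x\in X$. Since $D_0$ and $D_1$ permute the
finite set of words of the same length as $\xi$, we get $A_{D(\xi)}=1$ for all
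$D\in\Delta$. By Proposition \ref{trans}, $A_\eta=1$ for every reduced word
$\eta$ with the pattern of $\xi$. Choose $\eta$ so that its first letter is an
active state or the inverse of one, and each of the other letters is
$z_{\ell+2}$ or $z_{\ell+3}^{-1}$. Then $A_\eta$ is active, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We use the binary groups of \v{S}uni\'c \cite{Su}. Such a group $H$ is
generated by the automorphism $a$ that changes only the first letter, together
with an elementary abelian group $E$ of order $2^k$, $k\ge2$. Every $e\in E$ is
inactive and has sections
$$
e|_0=a^{\lambda(e)},\qquad e|_1=\theta(e),
$$
where $\lambda$ is a nonzero homomorphism $E\to\Z/2\Z$ and $\theta$ is a
suitable automorphism of $E$. It is proved in \cite{Su} that the closures of
these groups are finitely constrained and that their dimensions come
arbitrarily close to $1$. The first Grigorchuk group is one of them, with
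$k=2$.

Thus (H3) holds. The elements $e$ and $aea$ lie in $H_1$, and their sections at
$0$ are $a^{\lambda(e)}$ and $\theta(e)$. These sections generate $H$, which
gives (H1). Each generator of $H$ has at most two nontrivial sections on any
level. So a product of $j$ generators has at most $2j$ nontrivial sections on
any level, which gives (H2). Now apply Corollary \ref{free}, and recall that
groups with the same closure have the same dimension.
\end{proof}

\begin{thebibliography}{DDMS}

\bibitem[Ab]{Ab} M. Ab\'ert, Group laws and free subgroups in topological
groups. {\em Bull. London Math. Soc.} {\bf 37} (2005), 525--534.

\bibitem[AV]{AV} M. Ab\'ert and B. Vir\'ag, Dimension and randomness in groups
acting on rooted trees. {\em J. Amer. Math. Soc.} {\bf 18} (2005), 157--192.

\bibitem[Al]{Al} S. V. Aleshin, A free group of finite automata. {\em Moscow
Univ. Math. Bull.} {\bf 38} (1983), no. 4, 10--13.

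\bibitem[BS]{BS} Y. Barnea and A. Shalev, Hausdorff dimension, pro-$p$ groups,
and Kac--Moody algebras. {\em Trans. Amer. Math. Soc.} {\bf 349} (1997),
5073--5091.

\bibitem[BM1]{BM1} M. Burger and S. Mozes, Groups acting on trees: from local
to global structure. {\em Publ. Math. IH\'ES} {\bf 92} (2000), 113--150.

\bibitem[BM2]{BM2} M. Burger and S. Mozes, Lattices in product of trees.
{\em Publ. Math. IH\'ES} {\bf 92} (2000), 151--194.

\bibitem[DDMS]{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal,
{\em Analytic pro-$p$ groups}, 2nd ed. Cambridge University Press, 1999.

\bibitem[GM]{GM} Y. Glasner and S. Mozes, Automata and square complexes.
{\em Geom. Dedicata} {\bf 111} (2005), 43--64.

\bibitem[GW]{GW} H. Gl\"ockner and G. A. Willis, Classification of the simple
factors appearing in composition series of totally disconnected contraction
groups. {\em J. Reine Angew. Math.} {\bf 643} (2010), 141--169.

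\bibitem[G]{G} R. I. Grigorchuk, Just infinite branch groups. In: {\em New
horizons in pro-$p$ groups}, Birkh\"auser, 2000, 121--179.

\bibitem[KV1]{KV1} O. Kharlampovich and A. Vdovina, The Bellaterra graphs are
Ramanujan. Preprint, 2026, arXiv:2610.25324.

\bibitem[KV2]{KV2} O. Kharlampovich and A. Vdovina, Aleshin graphs are
expanders. Preprint, 2026, arXiv:2610.30662.

\bibitem[MP]{MP} A. Malyshev and I. Pak, Lifts, derandomization, and diameters
of Schreier graphs of Mealy automata. arXiv:1407.4600.

\bibitem[Si]{Si} O. Siegenthaler, Hausdorff dimension of some groups acting on
the binary tree. {\em J. Group Theory} {\bf 11} (2008), 555--567.

\bibitem[SVV]{SVV} B. Steinberg, M. Vorobets and Y. Vorobets, Automata over a
binary alphabet generating free groups of even rank. {\em Internat. J. Algebra
Comput.} {\bf 21} (2011), 329--354.

\bibitem[Su]{Su} Z. \v{S}uni\'c, Hausdorff dimension in a family of
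self-similar groups. {\em Geom. Dedicata} {\bf 124} (2007), 213--236.

\bibitem[VV1]{VV1} M. Vorobets and Y. Vorobets, On a free group of
transformations defined by an automaton. {\em Geom. Dedicata} {\bf 124} (2007),
237--249.

\bibitem[VV2]{VV2} M. Vorobets and Y. Vorobets, On a series of finite automata
defining free transformation groups. {\em Groups Geom. Dyn.} {\bf 4} (2010),
377--405.

\end{thebibliography}

\end{document}
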